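\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The sharp constant for left reversible semigroups]{The sharp Lipschitz constant for common fixed points of left reversible semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Downing and Ray, a left reversible semigroup of $k$-Lipschitzian self mappings of a bounded closed convex set in a Hilbert space has a common fixed point if $k<\sqrt2$. An example of Baillon rules out $k=\pi/2$. We close the gap by proving the theorem for every $k<\pi/2$. Ma recently reached this bound for semigroups $S$ with a left invariant mean on $\ell^\infty(S)$; we need no amenability. The result holds for semitopological semigroups acting with a bounded orbit on a complete CAT(0) space, and if the space is bounded the fixed point set is a H\"older retract. For every infinite group, $\pi/2$ is the exact threshold. The proof replaces the semigroup by one mapping on a larger space, where barycenters of invariant means can be used.
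\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a nonempty bounded closed convex subset of a Hilbert space. A mapping $T\colon C\to C$ is \emph{uniformly $k$-Lipschitzian} if each of its iterates has Lipschitz constant at most $k$. Goebel and Kirk \cite{GK} discovered that such a mapping has a fixed point when $k<\sqrt5/2$. Lifshitz \cite{Lif} raised the bound to $\sqrt2$, and Baillon \cite{Bai} found a fixed point free example with $k=\pi/2$.

Let $S$ be a semitopological semigroup, so that $S$ carries a Hausdorff topology for which the product is separately continuous. A \emph{representation} of $S$ on a metric space $X$ is a family $\Sc=\{T_s:s\in S\}$ of self mappings with $T_{st}=T_sT_t$. We call it \emph{continuous} if $s\mapsto T_sx$ is continuous for each $x$, and \emph{uniformly $k$-Lipschitzian} if every $T_s$ is $k$-Lipschitzian. Its set of common fixed points is written $F(\Sc)$. The semigroup is \emph{left reversible} if $\overline{aS}\cap\overline{bS}\ne\emptyset$ for all $a,b\in S$. Discrete left amenable semigroups are left reversible, and so are all groups, amenable or not.

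In 1974 Goebel, Kirk and Thele \cite{GKT} extended the theorem of \cite{GK} to discrete left reversible semigroups. This raised the problem of finding the largest number $k_0$ such that, for $k<k_0$, every uniformly $k$-Lipschitzian representation of such a semigroup on a set $C$ as above has a common fixed point. Downing and Ray \cite{DR} proved that $k_0\geq\sqrt2$, so that
\[
\sqrt2\le k_0\le \pi/2 .
\]
Tingley \cite{Tin} took up the problem and reached $\pi/2$ for commutative semigroups of mappings that do not decrease distances. Versions for semitopological semigroups \cite{IT,MT} and for CAT(0) spaces \cite{DKS} have the bound $\sqrt2$; see also \cite{EJS}. In the range $k<\sqrt2$, G\'ornicki \cite{Gor} showed that $F(\Sc)$ is a continuous retract of $C$. Wi\'snicki \cite{Wis} obtained a H\"older retraction in the presence of a left invariant mean, and left open its existence for left reversible semigroups. Related results in CAT(0) spaces are in \cite{EH}.

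Our starting point is the method of Lau and Zhang \cite{LZ}, which has its roots in \cite{Tak}. They average a bounded orbit of a nonexpansive representation against a left invariant mean, and compare mean square distances to show that the barycenter is an attractive point. This gives fixed points on unbounded sets. For a left reversible semigroup they first pass to a situation in which an invariant mean is available; that step uses separability, weak continuity and nonexpansiveness \cite[Theorem~4.8]{LZ}. In the recent preprint \cite{Ma}, Ma combined barycenters of invariant means with an angular estimate. Ma obtained the bound $\pi/2$ and a H\"older retraction on bounded complete CAT(0) spaces, for a single mapping and more generally when $\ell^\infty(S)$ has a left invariant mean. This is the closest earlier work. It leaves $k_0$ undetermined, and it does not apply to the free group on two generators, for instance.

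In this paper we prove that $k_0=\pi/2$. More generally, a continuous uniformly $k$-Lipschitzian representation of a left reversible semitopological semigroup on a complete CAT(0) space has a common fixed point, provided that $k<\pi/2$ and some orbit is bounded (Theorem~\ref{main}). If the space is bounded, then $F(\Sc)$ is a H\"older retract (Theorem~\ref{holder}). This gives the extension asked for in \cite{Wis}, in the whole range $k<\pi/2$. The new ingredient is a way of making an invariant mean available at no cost in the Lipschitz constant. Out of the semigroup we build a \emph{single} uniformly $k$-Lipschitzian mapping on a space of functions over an adding machine, and we use left reversibility to force its fixed points to be constant.

Section~\ref{prelim} collects the tools. Section~\ref{means} presents the barycenter argument for one mapping, and Section~\ref{machine} contains the construction. The main theorems are derived in Section~\ref{results}. In Section~\ref{groups} we treat distal representations and show that $\pi/2$ is the exact threshold for every infinite group. Section~\ref{problems} lists some questions.

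\section{Preliminaries and notation}\label{prelim}

Scalars are real and metric spaces are nonempty. We always assume $k\ge1$ and put
\[
q=2k/\pi .
\]
A \emph{mean} on a set $I$ is a positive linear functional $\mu$ on $\ell^\infty(I)$ with $\mu(1)=1$. A subscript indicates the variable being averaged. For a function $g$ on a semitopological semigroup $S$ put $(\ell_sg)(t)=g(st)$ and $(r_sg)(t)=g(ts)$. The space $RUC(S)$ consists of those $g\in C_b(S)$ for which $s\mapsto r_sg$ is norm continuous. A \emph{left invariant mean} on it is a positive normalized linear functional that is invariant under every $\ell_s$. One exists whenever $C_b(S)$ has one.

A complete CAT(0) space, or \emph{Hadamard space}, is a complete metric space $X$ in which any two points $x,y$ are joined by a constant speed geodesic $t\mapsto[x,y]_t$, $0\le t\le1$, satisfying
\begin{equation}\label{cat}
d(z,[x,y]_t)^2\le(1-t)d(z,x)^2+t\,d(z,y)^2-t(1-t)d(x,y)^2\quad(z\in X).
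\end{equation}
Closed convex subsets of Hilbert spaces are examples. Geodesics in a Hadamard space are unique and depend continuously on their endpoints. The completion of a geodesic space satisfying \eqref{cat} is a Hadamard space. For these facts see \cite[Chapters II.1 and II.3]{BH}.

Let $\mu$ be a mean on $I$. Give the bounded maps $I\to X$ the pseudometric $(\mu_i\,d(f(i),g(i))^2)^{1/2}$. Pointwise geodesics are geodesics for it, and \eqref{cat} survives averaging. After identifying maps at distance zero and completing, we therefore get a Hadamard space $L^2(\mu;X)$. Likewise, for a probability space $\Omega$, the measurable separably valued maps $\Omega\to X$ with square integrable distance to a point form a Hadamard space $L^2(\Omega;X)$, in which the simple maps are dense (see \cite{Stu}). We identify $X$ with the constant maps and denote all these metrics by $d$.

Let $\nu$ be a mean on a bounded set $B\subset X$ and put $\varphi(y)=\nu_x\,d(x,y)^2$. By the averaged form of \eqref{cat}, minimizing sequences for $\varphi$ are Cauchy. So $\varphi$ has a unique minimizer $b$, the \emph{barycenter} of $\nu$. We call $r=\varphi(b)^{1/2}$ the \emph{radius} of $\nu$. Using the averaged inequality on $[b,y]_t$ and letting $t\to0$ gives
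\begin{equation}\label{var}
\nu_x\,d(x,y)^2\ge r^2+d(b,y)^2\qquad(y\in X).
\end{equation}

By a \emph{$k$-Lipschitzian monoid} on $X$ we mean a set $\Sc$ of $k$-Lipschitzian self mappings that contains $\id$ and is closed under composition. Put
\[
\delta(x)=\sup_{s\in\Sc}d(sx,x).
\]
Since $\delta(x)\le\delta(y)+(k+1)d(x,y)$, one bounded orbit makes $\delta$ finite and continuous, and makes $\Sc B$ bounded for every bounded set $B$. We then say that $\Sc$ has \emph{bounded orbits}. Left reversibility will be used through the following property.
\begin{itemize}
\item[(R)] For all $a,b\in\Sc$, every finite $K\subset X$ and every $\ep>0$ there are $u,v\in\Sc$ such that $d(aux,bvx)<\ep$ for all $x\in K$.
\end{itemize}

\begin{lemma}\label{R}
Let $\{T_s:s\in S\}$ be a continuous uniformly $k$-Lipschitzian representation with a bounded orbit. If $S$ is left reversible, or if $RUC(S)$ has a left invariant mean, then the monoid $\{T_s:s\in S\}\cup\{\id\}$ has property \textup{(R)}.
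\end{lemma}

\begin{proof}
Property (R) is trivial when one of the two given mappings is $\id$. So let $a,b\in S$. If $c\in\overline{aS}\cap\overline{bS}$, then the open set
\[
\{s\in S: d(T_sx,T_cx)<\ep/2\text{ for all }x\in K\}
\]
meets both $aS$ and $bS$, and this gives (R).

Now let $\mu$ be a left invariant mean on $RUC(S)$. The bounded nonnegative function
\[
g_a(s)=\inf_{u\in S}\max_{x\in K}d(T_sx,T_{au}x)
\]
is continuous, and $|g_a(ts)-g_a(ts')|\le k\max_{x\in K}d(T_sx,T_{s'}x)$. Thus $g_a\in RUC(S)$. As $\ell_ag_a=0$, we have $\mu(g_a)=0$, and similarly $\mu(g_b)=0$. Hence $g_a(s)+g_b(s)<\ep$ for some $s$, which gives (R).
\end{proof}

\begin{lemma}\label{countable}
Let $\Sc$ be a $k$-Lipschitzian monoid with bounded orbits on a Hadamard space $X$, and let $x\in X$. There are a countable submonoid $\Sc_0$ and a separable closed convex $\Sc_0$-invariant set $X_0\ni x$ such that $F(\Sc_0)\cap X_0\subset F(\Sc)$. If $\Sc$ has property \textup{(R)}, they may be chosen so that $\Sc_0$ has property \textup{(R)} on $X_0$.
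\end{lemma}

\begin{proof}
Start from $\{x\}$ and $\{\id\}$ and enlarge both sets countably many times. In this way we get a countable set $D\ni x$ and a countable submonoid $\Sc_0$ with the following properties. The set $D$ is $\Sc_0$-invariant and closed under midpoints. For each $y\in D$ some $s\in\Sc_0$ satisfies $d(sy,y)\ge\delta(y)/2$. Finally, if (R) holds, then $u,v$ can be found in $\Sc_0$ whenever $a,b\in\Sc_0$, $K\subset D$ and $\ep$ is rational.

The set $X_0=\overline D$ is convex and invariant. Because all the mappings are $k$-Lipschitzian, the inequality $\sup_{s\in\Sc_0}d(sy,y)\ge\delta(y)/2$ and property (R) both pass from $D$ to $X_0$.
\end{proof}

\section{Invariant means and barycenters on unbounded sets}\label{means}

In this section $T$ is a uniformly $k$-Lipschitzian mapping with a bounded orbit on a Hadamard space $Z$. By an \emph{invariant mean} we understand a mean $\nu$ on a bounded set $B\subset Z$ such that $T(B)\subset B$ and $\nu(g\circ T)=\nu(g)$ for $g\in\ell^\infty(B)$. If $b$ and $r$ are its barycenter and radius, then by \eqref{var}
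\begin{equation}\label{move}
r^2+d(b,Tb)^2\le\nu_x\,d(x,Tb)^2=\nu_x\,d(Tx,Tb)^2\le k^2r^2 .
\end{equation}
This is the comparison of mean square distances behind \cite[Lemma~4.1]{LZ}. For $k=1$ it shows that $b$ is fixed. For $k>1$ one has to make $r$ small. The next two results and their proofs are due to Ma \cite[Section~5]{Ma}, where $Z$ is bounded. We include the proofs since we need unbounded spaces. Fix a Banach limit $\Lambda$ on $\ell^\infty(\Nb)$.

\begin{lemma}\label{step}
Let $\nu$ be an invariant mean with barycenter $b$ and radius $r$. There is an invariant mean $\nu'$ whose barycenter $b'$ and radius $r'$ satisfy $r'^2+d(b,b')^2\le q^2r^2$.
\end{lemma}

\begin{proof}
Consider the mean $\Lambda_n\nu_x$ on $\Nb\times B$ and the bounded maps
\[
\Gamma_t(n,x)=T^n([b,x]_t)\qquad(0\le t\le1).
\]
The curve $t\mapsto\Gamma_t$ is $kr$-Lipschitzian in $L^2(\Lambda_n\nu_x;Z)$. We claim that $\rho=\min_td(\Gamma_t,b)$ is at most $qr$. We may suppose $\rho>0$.

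A point $U$ of the geodesic from $b$ to $\Gamma_0$ is a function of $n$ alone. By invariance and \eqref{var},
\[
d(\Gamma_1,U)^2=\Lambda_n\nu_x\,d(x,U(n))^2\ge r^2=d(\Gamma_1,b)^2 .
\]
So $b$ is the point of this geodesic nearest to $\Gamma_1$, and the Alexandrov angle at $b$ between $\Gamma_0$ and $\Gamma_1$ is at least $\pi/2$ \cite[II.2.4]{BH}. By the triangle inequality for angles \cite[I.1.14]{BH}, for each $N$ some pair $\Gamma_{(i-1)/N},\Gamma_{i/N}$ subtends an angle of at least $\pi/(2N)$ at $b$. The comparison angle is no smaller, so the law of cosines gives $kr/N\ge2\rho\sin(\pi/(4N))$. Letting $N\to\infty$ proves the claim.

Take $t$ with $d(\Gamma_t,b)=\rho$ and define $\nu'(g)=\Lambda_n\nu_x\,g(\Gamma_t(n,x))$ on the range of $\Gamma_t$. This mean is invariant because $T\Gamma_t(n,x)=\Gamma_t(n+1,x)$. By \eqref{var}, $r'^2+d(b',b)^2\le\nu'_y\,d(y,b)^2=\rho^2$.
\end{proof}

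\begin{prop}\label{single}
If $k<\pi/2$, then for each $z\in Z$ there is a fixed point $p$ of $T$ with
$d(z,p)\le(1-q^2)^{-1/2}\sup_nd(T^nz,z)$.
\end{prop}

\begin{proof}
Begin with the invariant mean $\nu_0(g)=\Lambda_n\,g(T^nz)$ and apply Lemma~\ref{step} repeatedly. Let $b_j,r_j$ be the resulting barycenters and radii, so that $r_j\le q^jr_0$. Put $\beta=q(1-q^2)^{-1/2}$. Then $1+\beta^2=(1-q^2)^{-1}$, and the Cauchy--Schwarz inequality gives
\[
d(b_j,b_{j+1})+\beta r_{j+1}\le(1+\beta^2)^{1/2}qr_j=\beta r_j .
\]
Hence $b_j$ converges to a point $p$ with $d(b_0,p)\le\beta r_0$. By \eqref{move}, $Tp=p$. By \eqref{var} we have $d(z,b_0)^2+r_0^2\le\sup_nd(T^nz,z)^2$. Applying the Cauchy--Schwarz inequality to $d(z,b_0)+\beta r_0$ yields the estimate.
\end{proof}

\section{Left reversibility and the adding machine}\label{machine}

In this section $k\geq1$ is arbitrary, and $\Sc$ is a $k$-Lipschitzian monoid with bounded orbits and property (R) on a Hadamard space $X$. We first enlarge $X$ so that the approximate equations in (R) become exact. The enlargement is a variant of the iterated ultrapower.

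Let $I$ be the set of triples $(K,\ep,s)$, where $K\subset X$ is finite, $\ep>0$ and $s\in\Sc$. Call a mean $\mu$ on $I$ \emph{cofinal} if, for all $x\in X$ and $\eta>0$, it gives mass one to the set of triples with $x\in K$ and $\ep<\eta$. For example, a weak* cluster point of the evaluations at $(K,\ep,\id)$, as $K$ increases and $\ep\to0$, is cofinal.

\begin{lemma}\label{enlarge}
Let $\mu$ be a cofinal mean. There are a Hadamard space $Y$ with $\diam Y=\diam X$, subsets $X\subset Y_0\subset Y_1\subset\cdots$ with dense union in $Y$, and a $k$-Lipschitzian monoid $\Sigma$ on $Y$ with the following properties.
\begin{enumerate}
\item Each member of $\Sc$ extends to a member of $\Sigma$, and $d(\sigma x,x)\le\delta(x)$ for all $\sigma\in\Sigma$ and $x\in X$.
\item Each $\sigma\in\Sigma$ maps each $Y_n$ into some $Y_N$.
\item For all $\sigma,\sigma'\in\Sigma$ and all $n$ there are $u,v\in\Sigma$ with $\sigma u=\sigma'v$ on $Y_n$.
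\item There is $J\in\Sigma$ whose fixed point set is $X$.
\item There is $\gamma\in\Sigma$ with $d(\gamma x,x)^2=\mu_{(K,\ep,s)}\,d(sx,x)^2$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a function of $\al=(\al_i)\in I^{\Zb}$ \emph{local} if it depends on finitely many coordinates. For a bounded real function $g$ of $\al_{-n},\dots,\al_n$ put
\[
M(g)=\mu_{\al_{-n}}\mu_{\al_{-n+1}}\cdots\mu_{\al_n}\,g(\al).
\]
The order matters: coordinates with larger index are averaged first. The value does not depend on the choice of $n$, and it is unchanged by a shift of the coordinates. Give the bounded local maps $I^{\Zb}\to X$ the pseudometric $(M_\al\,d(y(\al),y'(\al))^2)^{1/2}$. As in Section~\ref{prelim}, the completed metric quotient $Y$ is a Hadamard space. It contains $X$ as the constants and has the same diameter. Let $Y_n$ consist of the classes of maps that depend only on $\al_{-n},\dots,\al_n$.

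The shift $(Jy)(\al)=y((\al_{i+1})_{i})$ defines a surjective isometry of $Y$. A local map $a\colon I^{\Zb}\to\Sc$ acts by $(ay)(\al)=a(\al)y(\al)$. This action preserves boundedness and is $k$-Lipschitzian, so it extends to $Y$. As $J^laJ^{-l}$ is again given by a local map into $\Sc$, the mappings $aJ^l$, $l\in\Zb$, form a $k$-Lipschitzian monoid $\Sigma$. Properties (1) and (2) are immediate. For (5), let $\gamma(\al)$ be the third entry of $\al_0$.

To prove (3), write $\sigma=aJ^l$ and $\sigma'=bJ^{l'}$. Take $N\ge n$ such that $a$ and $b$ depend only on $\al_{-N},\dots,\al_N$. Given these coordinates and $\al_{N+1}=(K,\ep,s)$, use (R) to choose $u'(\al),v'(\al)\in\Sc$ with
\[
d\big(a(\al)u'(\al)x,\;b(\al)v'(\al)x\big)<\ep\qquad(x\in K).
\]
Let $y\in Y_n$ and fix $\al_{-N},\dots,\al_N$. The point $x=y(\al)$ is then fixed, and the displayed distance is a bounded function of $\al_{N+1}$. Since $\mu$ is cofinal, the mean of its square is zero. Therefore $au'y=bv'y$ in $Y$, and we may take $u=J^{-l}u'$ and $v=J^{-l'}v'$.

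It remains to prove (4). Constants are fixed by $J$. Suppose $Jp=p$, let $\eta>0$, and take $n$ and $y\in Y_n$ with $d(p,y)<\eta$. Then $d(y,J^{2n+1}y)<2\eta$. The map $J^{2n+1}y$ depends only on coordinates of index greater than $n$. Averaging these first, we get
\[
d(y,J^{2n+1}y)^2=M_\al\,d(y(\al),y)^2,
\]
where on the right $y(\al)\in X$ is regarded as a point of $Y$. So some $x\in X$ has $d(x,y)<2\eta$, and $\dist(p,X)<3\eta$. Being complete, $X$ is closed in $Y$. Thus $p\in X$.
\end{proof}

We now come to the central step. We arrange elements of $\Sigma$ in a sequence of Toeplitz type \cite{JK}. At each stage a long word $w$ is repeated, with new letters inserted between the copies. The word $w$ may collapse distances, and in this way hide the effect of the inserted letters. Property (3) lets us choose the letters, once $w$ is known, so that the relevant displacements remain visible after $w$ has acted.

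\begin{lemma}\label{odometer}
Let $Y$, $Y_n$ and $\Sigma$ be as in Lemma~\ref{enlarge}, and let $c_0,c_1,\ldots\in\Sigma$. There are a probability space $\Omega$ and a uniformly $k$-Lipschitzian mapping $T$ on $L^2(\Omega;Y)$ such that
\begin{enumerate}
\item $d(T^nx,x)\le\delta(x)$ for all $x\in X$ and $n\ge1$;
\item every fixed point of $T$ is a constant map whose value is fixed by all the $c_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_0=1$, $m_n=3h_n+2$ and $h_{n+1}=m_nh_n$. Let $\Omega$ be the compact group $\varprojlim\Zb/h_n\Zb$ with its Haar probability measure. It contains $\Zb$. Write $\pi_n(\om)\in\{0,\dots,h_n-1\}$ for the residue of $\om$ modulo $h_n$. For each $\om\ne0$ there is exactly one pair $(n,i)$ with $n\geq0$, $1\le i<m_n$ and $\pi_{n+1}(\om)=ih_n$. We shall choose letters $a_{n,i}\in\Sigma$ and put $\tau(\om)=a_{n,i}$ for this pair, and $\tau(0)=\id$. Observe that if $\pi_n(\om)=j\ne0$, then $\tau(\om)=\tau(j)$, and this is a letter whose first index is less than $n$.

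\emph{Choice of the letters.} Suppose that the letters with first index less than $n$ have been chosen, and write $h=h_n$. For $0\le j<h$ the products
\[
P_j=\tau(j)\tau(j-1)\cdots\tau(1),\qquad Q_j=\tau(h-1)\cdots\tau(j+1)
\]
are already defined, empty products being $\id$. Put $w=P_{h-1}$. Choose $N$ such that $Q_j(Y_n)\subset Y_N$ for all $j<h$. By Lemma~\ref{enlarge}(3) there are $u_j,v_j\in\Sigma$ with $P_jwu_j=wv_j$ on $Y_N$. For $z\in Y_N$ it follows that
\begin{equation}\label{test}
\begin{split}
d(P_jz,z)&\le d(P_jz,P_jwu_jz)+d(wv_jz,z)\\
&\le k\,d(wu_jz,z)+d(wv_jz,z).
\end{split}
\end{equation}
Let $a_{n,1},\dots,a_{n,3h+1}$ be the list
\[
\underbrace{\id,\dots,\id}_{h},\ u_0,\dots,u_{h-1},\ v_0,\dots,v_{h-1},\ c_n .
\]

\emph{The mapping.} The function $\tau$ is constant on each member of a countable measurable partition of $\Omega$. Define
\[
(Tf)(\om)=\tau(\om)f(\om-1).
\]
Then $(T^nf)(\om)=\tau(\om)\cdots\tau(\om-n+1)f(\om-n)$, and the product in front belongs to $\Sigma$. Since translations preserve the measure, $d(T^nf,T^ng)\le k\,d(f,g)$. Assertion (1) follows from Lemma~\ref{enlarge}(1). These two estimates also show that $T$ maps $L^2(\Omega;Y)$ into itself.

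\emph{Fixed points are constant.} Let $Tf=f$. The sets of maps of the form $\om\mapsto y_{\pi_n(\om)}$, with all $y_j\in Y_n$, increase with $n$ and have dense union in $L^2(\Omega;Y)$. So we can choose $f_n$ in the $n$th set with
\[
\ep_n=\int_\Omega d(f(\om),f_n(\om))\,d\om\longrightarrow0 .
\]
Fix $n$. Keep the notation of stage $n$, and write $m=m_n$, $a_i=a_{n,i}$ and $f_n(\om)=y_{\pi_n(\om)}$.

For some $j_0<h$ the average of $d(f(\om),y_{j_0})$ over $\{\pi_n=j_0\}$ is at most $\ep_n$. Put $z=Q_{j_0}y_{j_0}$, and note that $z\in Y_N$. Almost everywhere on that set, $f(\om+h-1-j_0)=Q_{j_0}f(\om)$. Hence the average of $d(f(\om),z)$ over $\{\pi_n=h-1\}$ is at most $k\ep_n$. For $0\le l<mh$ let $g(l)$ be the average of $d(f(\om),z)$ over $\{\pi_{n+1}=l\}$, and put $e_i=g(ih-1)$ for $1\le i\le m$. We have just shown that
\begin{equation}\label{top}
\sum_{i=1}^me_i\le km\ep_n .
\end{equation}

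Let $1\le i<m$ and $0\le j<h$. For almost every $\om$ with $\pi_{n+1}(\om)=ih+j$ we have $f(\om)=P_ja_if(\om-j-1)$ and $\pi_{n+1}(\om-j-1)=ih-1$. Since $P_ja_i$ is $k$-Lipschitzian,
\begin{equation}\label{column}
\big|g(ih+j)-d(P_ja_iz,z)\big|\le ke_i .
\end{equation}
We use this twice. First, with $j=h-1$, it gives $d(wa_iz,z)\le e_{i+1}+ke_i$. The $u_j$ and $v_j$ occupy distinct places in the list of the $a_i$. So \eqref{test} and \eqref{top} yield
\begin{equation}\label{prefix}
\sum_{j=0}^{h-1}d(P_jz,z)\le k\sum_{i=1}^{m-1}d(wa_iz,z)\le k^2(k+1)m\ep_n .
\end{equation}
Second, for $1\le i\le h$ we have $a_i=\id$, and \eqref{column} gives $g(ih+j)\le d(P_jz,z)+ke_i$. Let $E=\{h\le\pi_{n+1}<(h+1)h\}$. By \eqref{top} and \eqref{prefix},
\[
\int_Ed(f(\om),z)\,d\om=\frac1{mh}\sum_{i=1}^h\sum_{j=0}^{h-1}g(ih+j)\le k^2(k+2)\ep_n .
\]
The set $E$ occupies the same proportion $h/m\ge1/5$ of every fibre of $\pi_n$, and $f_n$ is constant on these fibres. Therefore
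\[
\int_\Omega d(f_n(\om),z)\,d\om\le5\int_Ed(f_n(\om),z)\,d\om\le5\big(1+k^2(k+2)\big)\ep_n ,
\]
and consequently
\[
\iint d(f(\om),f(\om'))\,d\om\,d\om'\le2\int_\Omega d(f(\om),z)\,d\om\le\big(12+10k^2(k+2)\big)\ep_n .
\]
Letting $n\to\infty$, we see that $f$ is almost everywhere equal to a constant $p$. Then $\tau(\om)p=p$ almost everywhere. Each $c_n$ is the value of $\tau$ on a set of positive measure, so $c_np=p$.
\end{proof}

\begin{prop}\label{reduction}
Let $A\subset\Sc$ be countable and let $\mu$ be a cofinal mean. There are a Hadamard space $Z$ containing $X$ isometrically, with $\diam Z=\diam X$, and a uniformly $k$-Lipschitzian mapping $T\colon Z\to Z$ such that $\sup_nd(T^nx,x)\le\delta(x)$ for $x\in X$ and
\[
F(\Sc)\subset F(T)\subset\big\{x\in X:\ ax=x\ (a\in A),\ \ \mu_{(K,\ep,s)}\,d(sx,x)^2=0\big\}.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{odometer} to a sequence $(c_n)$ that lists $J$, $\gamma$ and the extensions of the members of $A$, and take $Z=L^2(\Omega;Y)$. The first inclusion holds because $\delta$ vanishes on $F(\Sc)$. The second follows from Lemma~\ref{odometer}(2) and parts (4) and (5) of Lemma~\ref{enlarge}.
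\end{proof}

\section{Uniformly Lipschitzian semigroups on Hadamard spaces}\label{results}

\begin{prop}\label{monoid}
Let $\Sc$ be a $k$-Lipschitzian monoid with bounded orbits and property \textup{(R)} on a Hadamard space $X$. If $k<\pi/2$, then $F(\Sc)\ne\emptyset$ and
\begin{equation}\label{error}
\dist(x,F(\Sc))\le\frac{\delta(x)}{\sqrt{1-(2k/\pi)^2}}\qquad(x\in X).
\end{equation}
\end{prop}

\begin{proof}
Fix $x$. By Lemma~\ref{countable} we may assume that $\Sc$ is countable. Apply Proposition~\ref{reduction} with $A=\Sc$ and any cofinal mean. Then $F(T)=F(\Sc)$, and the conclusion follows from Proposition~\ref{single} with $z=x$.
\end{proof}

Together with Lemma~\ref{R} this proves our main theorem.

\begin{thm}\label{main}
Let $S$ be a semitopological semigroup, and let $\Sc=\{T_s:s\in S\}$ be a continuous uniformly $k$-Lipschitzian representation of $S$ on a Hadamard space $X$, for instance on a closed convex subset of a Hilbert space. Assume that $k<\pi/2$, that some orbit is bounded, and that one of the following holds:
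\begin{enumerate}
\item $S$ is left reversible;
\item $RUC(S)$ has a left invariant mean.
\end{enumerate}
Then $F(\Sc)\ne\emptyset$, and \eqref{error} holds with $\delta(x)=\sup_sd(T_sx,x)$.
\end{thm}

In the left reversible case it is enough to control the mappings on one right ideal.

\begin{cor}
Let $\Sc$ be a continuous representation of a left reversible semitopological semigroup $S$ on a Hadamard space, with a bounded orbit. Suppose that there are $s_0\in S$ and $k<\pi/2$ such that $T_s$ is $k$-Lipschitzian for every $s\in s_0S$. Then $F(\Sc)\ne\emptyset$.
\end{cor}

\begin{proof}
For $a,b\in s_0S$ the sets $\overline{as_0S}$ and $\overline{bs_0S}$ meet. As in Lemma~\ref{R}, the monoid $\{T_s:s\in s_0S\}\cup\{\id\}$ therefore has property (R). By Proposition~\ref{monoid} it has a common fixed point $p$. Given $t\in S$, take $c\in\overline{ts_0S}\cap\overline{s_0S}$. Continuity of $s\mapsto T_sp$ gives both $T_cp=T_tp$ and $T_cp=p$.
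\end{proof}

To describe $F(\Sc)$ we need the equality $F(T)=F(\Sc)$ without any countability assumption. This is achieved by a suitable choice of the mean.

\begin{lemma}\label{detect}
Under the hypotheses of Proposition~\ref{monoid} there is a cofinal mean $\mu$ such that
\[
\mu_{(K,\ep,s)}\,d(sx,x)^2\ge\tfrac12(1-q^2)\dist(x,F(\Sc))^2\qquad(x\in X).
\]
\end{lemma}

\begin{proof}
Write $\rho(x)=\dist(x,F(\Sc))$. We first show that for each finite $K\subset X$ there is a finitely supported probability measure $\lambda_K$ on $\Sc$ with
\begin{equation}\label{lambda}
\sum_s\lambda_K(s)\,d(sx,x)^2\ge\tfrac12(1-q^2)\rho(x)^2\qquad(x\in K).
\end{equation}
We may assume that $K$ is nonempty and $\rho>0$ on $K$. Let $(t_x)_{x\in K}$ be a probability vector with support $K'$. Give $X^{K'}$ the metric whose square is $\sum_xt_x\rho(x)^{-2}d(y_x,y'_x)^2$. This is a Hadamard space. The diagonal action of $\Sc$ on it is $k$-Lipschitzian, has bounded orbits and property (R), and has fixed point set $F(\Sc)^{K'}$. The point $(x)_{x\in K'}$ lies at distance $1$ from that set. Hence \eqref{error} gives
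\begin{equation}\label{minimax}
\sup_{s\in\Sc}\sum_{x\in K}t_x\,\frac{d(sx,x)^2}{\rho(x)^2}\ge1-q^2 .
\end{equation}
Let $V\subset\Rb^K$ be the convex hull of the vectors $(d(sx,x)^2/\rho(x)^2)_{x\in K}$, $s\in\Sc$. If $V$ missed the open set where all coordinates exceed $(1-q^2)/2$, a separating functional would have nonnegative coefficients, and after normalization it would contradict \eqref{minimax}. So $V$ meets that set, which proves \eqref{lambda}.

Now let $\mu$ be a weak* cluster point of the means $g\mapsto\sum_s\lambda_K(s)g(K,\ep,s)$, as $K$ increases and $\ep\to0$. It is cofinal and satisfies the required inequality.
\end{proof}

We shall quote the following result \cite[Theorem~6]{Ma}, which is used nowhere else in the paper. For $1\le k<\pi/2$ there are $L<\infty$ and $0<\theta\le1$, depending only on $k$, such that every uniformly $k$-Lipschitzian mapping $T$ on a bounded Hadamard space $Z$ admits a retraction $P\colon Z\to F(T)$ with $d(Px,Py)\le L(\diam Z)^{1-\theta}d(x,y)^\theta$.

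\begin{thm}\label{holder}
Under the hypotheses of Theorem~\ref{main}, $F(\Sc)$ is the fixed point set of a single uniformly $k$-Lipschitzian mapping on a Hadamard space containing $X$. If $X$ is bounded, there is a retraction $P\colon X\to F(\Sc)$ such that
\[
d(Px,Py)\le L(\diam X)^{1-\theta}d(x,y)^\theta\qquad(x,y\in X),
\]
where $L$ and $\theta\in(0,1]$ depend only on $k$.
\end{thm}

\begin{proof}
Adjoin $\id$ to $\Sc$, and apply Proposition~\ref{reduction} with $A=\emptyset$ and the mean of Lemma~\ref{detect}. Since $F(\Sc)$ is closed, we get $F(T)=F(\Sc)$. If $X$ is bounded, restrict the retraction $Z\to F(T)$ quoted above to $X$.
\end{proof}

\section{Distal representations and groups}\label{groups}

A representation is \emph{distal} if $\inf_sd(T_sx,T_sy)>0$ whenever $x\ne y$. This is the hypothesis of the Ryll-Nardzewski theorem; for nonexpansive versions of that theorem see \cite{Wis2}. In the distal case no algebraic condition is needed, and independent random letters can replace those of Lemma~\ref{odometer}. The next theorem shows in particular that commutativity can be dropped from Tingley's theorem \cite{Tin}.

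\begin{thm}\label{distal}
Let $\Sc$ be a distal uniformly $k$-Lipschitzian representation of an arbitrary semigroup on a Hadamard space $X$. If $k<\pi/2$ and some orbit is bounded, then $F(\Sc)\ne\emptyset$ and \eqref{error} holds.
\end{thm}

\begin{proof}
Fix $x\in X$. After adjoining $\id$ and using Lemma~\ref{countable}, we may assume that $\Sc$ is a countable monoid and $X$ is separable. Give $\Sc$ a probability measure of full support, and give $\Omega=\Sc^{\Nb}$ the product measure. The formula
\[
(Tf)(s_1,s_2,\dots)=s_1f(s_2,s_3,\dots)
\]
defines a uniformly $k$-Lipschitzian mapping on $L^2(\Omega;X)$ with $d(T^nx,x)\le\delta(x)$. By Proposition~\ref{single} it has a fixed point $f$ with $d(x,f)\le(1-q^2)^{-1/2}\delta(x)$. Thus $f(s_1,\dots,s_n,\om)=s_1\cdots s_nf(\om)$ almost everywhere.

Choose maps $f_n$ depending only on the first $n$ coordinates, with $d(f,f_n)\to0$. Then
\[
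\inf_{s\in\Sc}d(sf(\om),sf(\om'))\le d\big(f(s_1,\dots,s_n,\om),f(s_1,\dots,s_n,\om')\big),
\]
and the integral of the right side over $s_1,\dots,s_n,\om,\om'$ is at most $2d(f,f_n)$. So the left side vanishes almost everywhere. By distality $f$ is almost everywhere a constant $p$. As the measure on $\Sc$ has full support, $p\in F(\Sc)$.
\end{proof}

\begin{remark}
The second half of this proof is modelled on the ergodicity properties of random walks with respect to isometric group actions; see \cite{Kai,BF}. It does not cover left reversible semigroups, which can be far from distal. For example, the surjections $\Nb\to\Nb$ with infinite fibres form a left reversible semigroup in which every finite set can be mapped to a point.
\end{remark}

Baillon's example is an iterated mapping that is not onto. We now use his formula \cite{Bai} as a change of coordinates, and obtain actions by homeomorphisms with the same constant.

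\begin{prop}\label{sharp}
Every infinite discrete group $G$ acts by $\pi/2$-Lipschitzian homeomorphisms, without a common fixed point, on a bounded closed convex subset of a Hilbert space.
\end{prop}

\begin{proof}
Let $e\in\ell^2(G)$ be the indicator function of the identity, and put
\[
C=\{x\in e^\perp:x\ge0,\ \|x\|\le\pi/2\},\qquad W=\{y\in\ell^2(G):y\ge0,\ \|y\|=1\}.
\]
The map
\[
\Phi(x)=(\cos\|x\|)\,e+\frac{\sin\|x\|}{\|x\|}\,x,\qquad\Phi(0)=e,
\]
is a diffeomorphism from the open ball of radius $\pi$ in $e^\perp$ onto the unit sphere without $-e$, and $\Phi(C)=W$. At $x\ne0$ its derivative takes the radial unit vector to a unit vector in the span of $e$ and $x$, and multiplies vectors orthogonal to $x$ by $\sin\|x\|/\|x\|$. On $C$ this factor lies in $[2/\pi,1]$. The set $C$ is convex, and $W$ contains the shorter great circle arc between any two of its points. Comparing lengths of curves, we get
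\[
\tfrac2\pi\|x-x'\|\le\arccos\langle\Phi(x),\Phi(x')\rangle\le\|x-x'\|\qquad(x,x'\in C).
\]
The left regular representation $U$ of $G$ preserves $W$ and angles. Hence $T_g=\Phi^{-1}U_g\Phi$ defines an action on $C$ by $\pi/2$-Lipschitzian homeomorphisms. A common fixed point would give a constant function of norm one in $\ell^2(G)$, and there is none.
\end{proof}

Theorem~\ref{main} and Proposition~\ref{sharp} settle the problem stated in the introduction.

\begin{cor}
We have $k_0=\pi/2$. Moreover, for an infinite discrete group $G$ and $k\ge1$ the following are equivalent:
\begin{enumerate}
\item every uniformly $k$-Lipschitzian action of $G$ with a bounded orbit on a Hadamard space has a common fixed point;
\item every uniformly $k$-Lipschitzian action of $G$ on a nonempty bounded closed convex subset of a Hilbert space has a common fixed point;
\item $k<\pi/2$.
\end{enumerate}
\end{cor}

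\section{Remarks and open problems}\label{problems}

For $k=1$, statement (1) of the last corollary is the Bruhat--Tits fixed point theorem \cite[II.2.8]{BH}. Thus that theorem tolerates the same amount of distortion for every infinite group. For semigroups some hypothesis such as (R) or distality is needed, as two distinct constant mappings show.

Proposition~\ref{reduction} enlarges the space. This is harmless for the class of Hadamard spaces, but it would change the geometry of a general Banach space.

\begin{problem}
In a given uniformly convex Banach space, is the fixed point threshold for uniformly Lipschitzian left reversible semigroups equal to the threshold for single mappings?
\end{problem}

The example in Proposition~\ref{sharp} has a fixed point when $G$ is finite.

\begin{problem}
For a given nontrivial finite group $G$, what is the supremum of those $k$ for which every uniformly $k$-Lipschitzian action of $G$ on a closed convex subset of a Hilbert space has a common fixed point?
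\end{problem}

Our last question continues one raised in \cite{Wis}.

\begin{problem}
Can the retraction in Theorem~\ref{holder} be chosen Lipschitzian?
\end{problem}

\end{document}
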